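\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\Omega}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\glue}{\mathbin{\triangleright}}
\newcommand{\lab}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\m}{mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Completion of fractures and $n$-cluster tilting subcategories}
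\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Algebras with an $n$-cluster tilting subcategory can be glued from pieces whose defects, called fractures, are tilting modules over a linearly oriented quiver of type $A$. Vaso asked whether every fracture can be completed by a representation-directed algebra. We show that this is so for every $n\geq 2$ and every tilting module. The completion can be chosen to be a Nakayama algebra if and only if $n$ is even or the tilting module is a slice. In the remaining case we construct it from a repetitive algebra. We also extend the gluing of cluster tilting subcategories to arbitrary finite-dimensional algebras. As an application, every subcategory which is $n$-cluster tilting relative to a collection of arms is the restriction of an $n$-cluster tilting subcategory of a larger algebra.
\end{abstract}

\tableofcontents

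\section*{Introduction}

Auslander--Reiten theory organizes the modules over a representation-finite algebra $\La$ by means of almost split sequences. Iyama \cite{IYA1} found a theory of the same kind, with longer sequences, inside any \emph{$n$-cluster tilting subcategory} of $\m\La$. For $n\geq2$ such a subcategory need not exist, and a basic problem is to construct algebras which have one.

For representation-directed algebras, Vaso characterized these subcategories in \cite{VAS1} and introduced a method of building them in \cite{VAS2}. The building blocks are \emph{$n$-fractured subcategories}. They behave like $n$-cluster tilting subcategories except on some linearly oriented arms of the quiver. On an arm with $h$ vertices, the projective or the injective modules are replaced by a tilting module $T$ over the path algebra $KA_h$ of the arm, called a \emph{fracture}. Two pieces with the same fracture can be glued along it, and the fracture then disappears.

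To obtain an $n$-cluster tilting subcategory in this way, one needs for each fracture a piece which has this fracture and no other. Such a piece is said to \emph{complete} $T$. Whether completions always exist is \cite[Question 1]{VAS2}. They are constructed in \cite[Proposition 3.25]{VAS2} when $T$ is a slice, and in \cite[Example 3.20]{VAS2} for one further module with $n=h=3$. To our knowledge the general case has remained open.

In this paper we answer the question affirmatively, for all $n\geq 2$ and all $T$. We also determine when a Nakayama algebra suffices: this happens exactly when $n$ is even or $T$ is a slice. It follows that every $n$-fractured subcategory is the restriction of an $n$-cluster tilting subcategory. We then remove the hypothesis of directedness from gluing. For an arbitrary finite-dimensional algebra, we show that a subcategory which is $n$-cluster tilting relative to some arms extends to an $n$-cluster tilting subcategory of a larger algebra. These results are collected in Theorem \ref{thm:main}. We do not settle the other problem recalled in \cite{VAS2}, namely whether an $n$-cluster tilting subcategory for an algebra of global dimension $n$ must have an additive generator.

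As in Vaso's treatment of slices, we transport $T$ along a Nakayama algebra by the functor $\tau_n^-$. That argument removes the longest summands first, and so needs them to be nested. We remove a simple summand instead, which is possible for every $T$ when $n$ is even. When $n$ is odd there is a parity obstruction. We overcome it by passing $T$ through a part of a repetitive algebra of type $A_{2h}$, from which it emerges after one additional cosyzygy. The use of periodicity in a repetitive algebra to produce cluster tilting modules is due to Darp\"o and Iyama \cite{DI}; see also the recent work \cite{CIM} on replicated algebras.

The paper has four parts. The first fixes notation, recalls gluing and gives an example. The second contains a criterion for completions and the constructions with Nakayama algebras. The third treats odd $n$. In the fourth we glue arbitrary algebras, prove the obstruction and state the main result. A table of notation is given at the end.

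\section{Part I: Preliminaries}

\subsection{Conventions}

We fix an algebraically closed field $K$ and an integer $n\geq 2$. Algebras are basic and finite-dimensional, but not necessarily connected. Modules are finite-dimensional right modules and $D=\Hom_K(-,K)$. Subcategories are full and closed under isomorphisms, direct sums and summands. For $m\geq1$ we put $\tau_m=\tau\om^{m-1}$ and $\tau_m^-=\tau^-\om^{-(m-1)}$, where syzygies and cosyzygies are minimal. We use \cite{ASS} as a general reference.

For $\cC\subseteq\m\La$, let $\cC^{\perp}$ consist of the modules $X$ with $\Ext^i_\La(\cC,X)=0$ for $0<i<n$, and define ${}^\perp\cC$ dually. Then $\cC$ is \emph{$n$-cluster tilting} if it is functorially finite and $\cC=\cC^\perp={}^\perp\cC$. An algebra is \emph{representation-directed} if there is no cycle of nonzero nonisomorphisms between indecomposable modules. Such an algebra is representation-finite.

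Let $f\colon\{0,\dots,p-1\}\to\{1,\dots,p\}$ be nondecreasing with $f(x)>x$. We write $N_f$ for the Nakayama algebra with vertices $1,\dots,p$ and arrows of the form $i+1\to i$ whose indecomposable modules are the intervals
\[(x,y),\qquad 0\leq x<y\leq f(x).\]
Here $(x,y)$ has socle at $x+1$ and top at $y$. We call $x$ its \emph{left end} and set $(x,y)+w=(x+w,y+w)$. The injective intervals are the $(x,f(x))$. The projective module at $y$ is injective exactly when $y$ is a value of $f$. If $y<f(x)$, then
\begin{equation}\label{eq:nak}
\om^-(x,y)=(y,f(x)),\qquad \tau^-(x,y)=(x+1,y+1).
\end{equation}
Moreover,
\begin{equation}\label{eq:ext}
\Ext^1\big((x',y'),(x,y)\big)\neq0\iff x<x'\leq y<y'\leq f(x).
\end{equation}
We call $x$ a \emph{merge point} if $f(x)=f(x+1)$. Taking $(x',y')$ injective in \eqref{eq:ext} gives
\begin{equation}\label{eq:merge}
\Ext^1\big(DN_f,(x,y)\big)\neq 0\iff y<f(x)\text{ and $x$ is a merge point.}
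\end{equation}

The constant function $f=h$ on $\{0,\dots,h-1\}$ gives the path algebra $KA_h$. Tilting modules are always basic. Thus a tilting $KA_h$-module $T$ is a sum of $h$ distinct intervals with $\Ext^1(T,T)=0$, and it is maximal with this vanishing property. It has the summand $(0,h)$, and we write $T^\circ$ for the sum of the others. By \eqref{eq:ext}, any two summands have nested or disjoint supports. If they are all nested, then $T$ is a \emph{slice}.

\begin{lemma}\label{lem:contract}
Let $T$ be a tilting $KA_h$-module with $h\geq2$.
\begin{itemize}
\item[(a)] $T$ has a simple summand $e=(s,s+1)$, and no summand $(x,y)$ has $x=s+1$ or $y=s$.
\item[(b)] Put $\pi(z)=z$ for $z\leq s$ and $\pi(z)=z-1$ for $z>s$. The intervals $(\pi(x),\pi(y))$, for the summands $(x,y)\neq e$ of $T$, are distinct. Their sum is a tilting $KA_{h-1}$-module $T/e$.
\end{itemize}
\end{lemma}

\begin{proof}
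(a) By \eqref{eq:ext}, an interval $(x,y)$ has an extension with $(s,s+1)$, in either direction, exactly when $x=s+1$ or $y=s$. Let $(s,t)$ be a summand with minimal support. A summand $(x,s)$, or a summand $(s+1,y)$ with $y>t$, would have an extension with $(s,t)$. A summand $(s+1,y)$ with $y\leq t$ would contradict minimality. Hence $(s,s+1)$ is a summand by the maximality of $T$.

(b) By (a), $\pi$ is injective on left ends and on right ends of summands. So we obtain $h-1$ distinct intervals. Also by (a), $\pi(x)<\pi(x')\leq\pi(y)<\pi(y')$ implies $x<x'\leq y<y'$. Hence there are no extensions between them.
\end{proof}

\subsection{Arms, gluing and fractures}

Consider a full subquiver $h\to\cdots\to1$ of the quiver of an algebra, on which there is no relation. It is a \emph{left arm} of \emph{height} $h$ if no arrow leaves it and all arrows entering it end at $h$. It is a \emph{right arm} if no arrow enters it and all arrows leaving it start at $1$. The modules supported on an arm form its \emph{foundation}, which we identify with $\m KA_h$. Arms correspond to the abutments of \cite[Proposition 2.6]{VAS2}.

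Let $B$ have a right arm and $A$ a left arm of the same height. The \emph{gluing} $\La=B\glue A$ is obtained by identifying the arms, keeping all relations, and annihilating all paths from a vertex of $A$ off the arm to a vertex of $B$ off the arm \cite[Lemma 2.21]{VAS2}. We regard $\m A$ and $\m B$ as subcategories of $\m\La$. Their intersection is the foundation $\cF$.

The projective $\La$-modules are those of $B$ together with those of $A$ at vertices off the arm. Dually, the injective $\La$-modules are those of $A$ together with those of $B$ at vertices off the arm. In particular, both inclusions preserve all $\Ext$-groups.

The first assertion below is \cite[Proposition 2.31]{VAS2} in the representation-directed case.

\begin{lemma}\label{lem:split}
Let $\La=B\glue A$ for arbitrary algebras $A$ and $B$. Every indecomposable $\La$-module lies in $\m A$ or in $\m B$. If $X\in\m A$ and $Y\in\m B$ are indecomposable and do not both lie in $\cF$, then $\Hom_\La(X,Y)=0$.
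\end{lemma}

\begin{proof}
Let $Z\in\m\La$ and let $Z'$ be its largest submodule in $\m A$. It consists of the elements annihilated by all paths ending at a vertex of $B$ off the arm. It contains the part of $Z$ at the vertices of $A$ off the arm. The arrows of the arm act injectively on $Z/Z'$, so the restriction of $Z/Z'$ to the arm is a projective $KA_h$-module. Lift it to the restriction of $Z$ and add the part of $Z$ at the vertices of $B$ off the arm. This gives a complement to $Z'$ which lies in $\m B$.

The first claim follows. It also follows that an indecomposable $Y\in\m B$ outside $\cF$ has no nonzero submodule in $\m A$. This and the dual statement give the second claim.
\end{proof}

\begin{proposition}[{\cite[Theorem 2.2, Proposition 2.35, Corollaries 2.36 and 2.37]{VAS2}}]\label{prop:glue}
If $A$ and $B$ are representation-directed, then so is $\La=B\glue A$. The almost split sequences of $\m A$ and $\m B$ are almost split in $\m\La$. On $A$-modules, $\om^-$ and $\tau^-$ over $\La$ agree with those over $A$. On indecomposable $B$-modules outside $\cF$ they agree with those over $B$.
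\end{proposition}

\begin{definition}[{\cite[Definitions 3.7 and 3.10]{VAS2}}]\label{def:fract}
Let $\La$ be representation-directed. Choose a tilting module, called a \emph{fracture}, in the foundation of each maximal left arm and of each maximal right arm. Let $\cP^L$ be the additive closure of the left fractures and of the projectives at vertices on no left arm. Define $\cI^R$ dually. A subcategory $\cC$ is \emph{$n$-fractured} if
\begin{itemize}
\item[(1)] $\cP^L\subseteq\cC$,
\item[(2)] $\tau_n$ and $\tau_n^-$ are mutually inverse bijections between the isomorphism classes of indecomposables of $\cC$ outside $\cP^L$ and those outside $\cI^R$,
\item[(3)] $\om^iX$ is indecomposable for $0<i<n$ and indecomposable $X\in\cC$ outside $\cP^L$,
\item[(4)] $\om^{-i}X$ is indecomposable for $0<i<n$ and indecomposable $X\in\cC$ outside $\cI^R$.
\end{itemize}
\end{definition}

\begin{theorem}[{\cite[Proposition 3.11 and Theorem 3.16]{VAS2}}]\label{thm:vaso}
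An $n$-fractured subcategory with projective left fractures and injective right fractures is $n$-cluster tilting. Let $\cC_B\subseteq\m B$ and $\cC_A\subseteq\m A$ be $n$-fractured, and let a maximal right arm of $B$ and a maximal left arm of $A$ carry the same fracture. Then $\add(\cC_B\cup\cC_A)$ is $n$-fractured in $\m(B\glue A)$, with fractures inherited from the other arms.
\end{theorem}

The condition on levels in \cite[Theorem 3.16]{VAS2} is automatic here, since both arms are maximal and every fracture contains $(0,h)$.

\begin{definition}[{\cite[Question 1]{VAS2}}]\label{def:complete}
Let $T$ be a tilting $KA_h$-module. A representation-directed algebra $A$ \emph{completes $T$ on the right} if it has an $n$-fractured subcategory for which one maximal left arm has height $h$ and fracture $T$, all other left fractures are projective, and all right fractures are injective. Completion \emph{on the left} is defined dually.
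\end{definition}

Since $KA_h\cong KA_h^{\mathrm{op}}$ and $DT$ is again tilting, it is enough to construct completions on the right.

\subsection{A motivating example}

\begin{example}\label{ex:mot}
The smallest tilting module which is not a slice is $T=(0,1)\oplus(2,3)\oplus(0,3)$. Let $n=2$ and let $f$ take the values
\[3,\,4,\,4,\,5,\,6,\,7,\,8,\,9,\,9\]
at $0,\dots,8$. The merge points are $1$ and $7$. By \eqref{eq:nak}, the functor $\tau_2^-$ acts by
\[(0,1)\mapsto(2,4),\qquad (2,3)\mapsto(4,5)\mapsto(6,7)\mapsto(8,9).\]
Both orbits end in an injective module, and no left end is a merge point. Proposition \ref{prop:criterion} below shows that $N_f$ completes $T$. The first merge point is placed so that the simple summand $(0,1)$ becomes injective. The other summand continues in a part of the algebra where projectives have length two.

For odd $n$, the functor $\tau_n^-$ applies the same increasing function to both ends of an interval. The two simple summands then stay disjoint, and we will see in Proposition \ref{prop:obstruction} that neither can become injective.
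\end{example}

\section{Part II: Nakayama completions}

\subsection{Admissible modules}

We first reduce Definition \ref{def:complete} to a condition on cosyzygies. The next lemma is essentially known from \cite{IYA1} and \cite{VAS1}.

\begin{lemma}\label{lem:tau}
Let $X$ be an indecomposable noninjective $\La$-module with $\Ext^i_\La(D\La,X)=0$ for $0<i<n$, and put $Y=\tau_n^-X$. Then $Y$ is indecomposable of projective dimension at least $n$, and $\tau_nY\cong X$. Moreover, $\om^{-i}X$ and $\om^iY$ are indecomposable for $0<i<n$.
\end{lemma}

\begin{proof}
If $I$ is a nonzero injective summand of $\om^{-j}X$ with $j>0$, then $\Ext^j_\La(I,X)\neq0$ by minimality. So $\om^{-j}X$ has no such summand for $0\leq j<n$. Therefore
\begin{equation}\label{eq:nonzero}
\tau^-_{n-i}Z\neq0\quad\text{for every nonzero summand $Z$ of $\om^{-i}X$},\quad 0\leq i<n.
\end{equation}
Apply $\Hom_\La(D\La,-)$ to the first $n+1$ terms of a minimal injective resolution of $X$. By the hypothesis we obtain an exact sequence $P^0\to\cdots\to P^n\to Y\to0$ with radical maps between projectives. No summand of $P^0$ is mapped to zero, since $X$ has no injective summand. So this is the start of a minimal projective resolution.

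The Nakayama functor recovers the injective resolution. Hence $\tau_nY\cong X$ and $\Ext^i_\La(Y,\La)=0$ for $0<i<n$. Since $Y$ has no projective summand, the dual of \eqref{eq:nonzero} applies to each indecomposable summand of $Y$. As $\tau_nY$ is indecomposable, so is $Y$. Its projective dimension is at least $n$ because $\tau_nY\neq0$. The last assertion follows from \eqref{eq:nonzero} and its dual.
\end{proof}

\begin{definition}\label{def:adm}
Let $m\geq1$. A $\La$-module $X$ is \emph{$m$-admissible} if $\Ext^i_\La(D\La,X)=0$ for $0<i<m$, and $\Ext^i_\La(D\La,\tau_n^{-t}\tau_m^-X)=0$ for $0<i<n$ and all $t\geq0$.
\end{definition}

We will repeatedly use three immediate rules.
\begin{itemize}
\item Injective modules are $m$-admissible for all $m$.
\item For $m\geq2$, a module $X$ is $m$-admissible if and only if $\Ext^1_\La(D\La,X)=0$ and $\om^-X$ is $(m-1)$-admissible.
\item A module $X$ is $1$-admissible if and only if $\tau^-X$ is $n$-admissible.
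\end{itemize}

\begin{proposition}\label{prop:criterion}
Let $A$ be representation-directed with a maximal left arm of height $h$, and let $T$ be a tilting module in its foundation. Assume that $T$ and the projectives at all vertices off the arm are $n$-admissible. Then $A$ completes $T$ on the right.
\end{proposition}

\begin{proof}
Choose fractures as in Definition \ref{def:complete}. Then $\cP^L$ has as many indecomposables $X_1,\dots,X_q$ as $A$ has vertices, and they have projective dimension at most one. Let $\cC$ be the additive closure of the modules $\tau_n^{-t}X_j$, $t\geq0$.

By Lemma \ref{lem:tau}, the nonzero ones among these modules are indecomposable. Those with $t>0$ lie outside $\cP^L$ and are sent to $\tau_n^{-(t-1)}X_j$ by $\tau_n$. Hence they are pairwise nonisomorphic. Since $A$ is representation-finite, each of the $q$ orbits ends, and by the lemma it ends in an injective module. Conditions (1)--(4) of Definition \ref{def:fract} now follow from the lemma.
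\end{proof}

\begin{lemma}\label{lem:admglue}
Let $\La=B\glue A$ with $A$ and $B$ representation-directed.
\begin{itemize}
\item[(a)] An $m$-admissible $A$-module is $m$-admissible over $\La$.
\item[(b)] If $Z\in\m B$ is indecomposable, $Z\notin\cF$ and $\Ext^1_B(DB,Z)=0$, then $\Ext^1_\La(D\La,Z)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
We use Proposition \ref{prop:glue} and the formula $\Ext^1_\La(I,Z)\cong D\underline{\Hom}_\La(\tau^-Z,I)$.

(a) It is enough to show $\Ext^1_\La(I,Z)=0$ when $Z\in\m A$ and $I$ is the injective module at a vertex of $B$ off the arm. This holds because $\tau^-Z\in\m A$, so that $\Hom_\La(\tau^-Z,I)=0$.

(b) Let $I$ be injective over $\La$. A map from the $B$-module $\tau^-Z$ to $I$ lands in the largest $B$-submodule of $I$, which is injective over $B$. By hypothesis the map factors through a projective $B$-module, and this module is projective over $\La$.
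\end{proof}

\subsection{Removing a simple summand}

Let us say that $f$ is \emph{of height $h$} if $f(0)=h$, the differences $f(x+1)-f(x)$ lie in $\{0,1\}$, and $0$ is not a merge point. Then $\{1,\dots,h\}$ is a maximal left arm of $N_f$, and the projectives at the vertices $y\geq h$ are injective.

We build such functions by prescribing $f(z)$ for $z<W$ and setting
\begin{equation}\label{eq:concat}
f(W+z)=W+f'(z)\qquad(z\geq0)
\end{equation}
for a given function $f'$. By \eqref{eq:nak} and \eqref{eq:merge}, if $X$ is $m$-admissible over $N_{f'}$, then $X+W$ is $m$-admissible over $N_f$.

Let $X=(x,y)$ be a summand of $T^\circ$, so that $0<y-x<h$. As long as $f$ acts by $z\mapsto z+h$ on the left ends involved, we have
\begin{equation}\label{eq:homog}
\om^{-2j}X=X+jh,\qquad \om^{-(2j+1)}X=\big(y+jh,\ x+(j+1)h\big).
\end{equation}

\begin{lemma}\label{lem:wait}
Let $T$ be a tilting $KA_h$-module with $h\geq2$, and let $m\geq1$. Put $m'=n$ if $m$ is odd and $m'=n-1$ if $m$ is even. Assume that $T^\circ$ is $m'$-admissible over $N_{f'}$, where $f'$ is of height $h$. Put $\mu=\lfloor m/2\rfloor$ and $W=\mu h+1$. Define $f$ by \eqref{eq:concat} and by $f(z)=z+h$ for $z<W$.

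Then $f$ is of height $h$, it has no merge point $\leq W$, and $T^\circ$ is $m$-admissible over $N_f$.
\end{lemma}

\begin{proof}
We have $f(z)=z+h$ also for $z=W$, and $0$ is not a merge point of $f'$. This gives the first two claims. Let $X=(x,y)$ be a summand of $T^\circ$. By \eqref{eq:homog}, the modules $\om^{-j}X$ with $j\leq m-2$ have left ends below $W$. Hence $\Ext^i(DN_f,X)=0$ for $0<i<m$.

If $m$ is odd, then $\om^{-(m-1)}X=X+\mu h$. This module is not injective: either $x=0$ and $y<h$, or $f(x+\mu h)\geq f(W)>h+\mu h$. So $\tau_m^-X=X+W$, which is $n$-admissible.

If $m$ is even, then $\tau_m^-X=(y+(\mu-1)h+1,\ x+W)$. Its left end is at most $W$, and its cosyzygy is $X+W$, which is $(n-1)$-admissible. So $\tau_m^-X$ is $n$-admissible in this case too.
\end{proof}

\begin{lemma}\label{lem:remove}
Let $T$ be a tilting $KA_h$-module with $h\geq 2$ and simple summand $e=(s,s+1)$, and let $m=2\mu\geq2$. Assume that $(T/e)^\circ$ is $(n-1)$-admissible over $N_{f'}$, where $f'$ is of height $h-1$. Then $T^\circ$ is $m$-admissible over $N_f$ for some $f$ of height $h$.
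\end{lemma}

\begin{proof}
Put $W=\mu h+1$ and $c=(\mu-1)h+s+2$, so that $2\leq c\leq W$. Define $f$ by \eqref{eq:concat} and
\[f(z)=\begin{cases} z+h&\text{if } z<c,\\ z+h-1&\text{if } c\leq z\leq W.\end{cases}\]
The two prescriptions agree at $W$. The function $f$ is of height $h$, and its only merge point $\leq W$ is $c-1$.

Let $X=(x,y)$ be a summand of $T^\circ$. By Lemma \ref{lem:contract} we have $x\neq s+1$ and $y\neq s$. The modules $\om^{-j}X$ with $j\leq m-2$ are given by \eqref{eq:homog}. The last of them has left end $x+(\mu-1)h$, which is below $W$ and differs from $c-1$. The others have left ends at most $(\mu-1)h<c-1$. Hence $\Ext^i(DN_f,X)=0$ for $0<i<m$.

By Lemma \ref{lem:tau}, applied with $m$ in place of $n$, we have $\tau_m^-X\neq 0$. Since $f(x+(\mu-1)h)=\mu h+\pi(x)$, formula \eqref{eq:nak} gives
\[\tau_m^-X=\big(y+(\mu-1)h+1,\ W+\pi(x)\big).\]
For $X=e$ this is $(c,c+h-1)$, which is injective. Let $X\neq e$. The left end $u=y+(\mu-1)h+1$ is at most $W$, and it differs from $c-1$ because $y\neq s$. So $\Ext^1(DN_f,\tau_m^-X)=0$. Since $f(u)=W+\pi(y)$, we get
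\[\om^-\tau_m^-X=(\pi(x),\pi(y))+W.\]
This is the translate of a summand of $(T/e)^\circ$, and so it is $(n-1)$-admissible. Thus $\tau_m^-X$ is $n$-admissible.
\end{proof}

\begin{proposition}\label{prop:nak}
Let $T$ be a tilting $KA_h$-module. There is a function $f$ of height $h$ such that $T^\circ$ is $m$-admissible over $N_f$ in each of the following cases:
\begin{itemize}
\item[(a)] $n$ is even and $m=n$;
\item[(b)] $n$ is odd and $m=n-1$; here $f$ can be chosen without merge points $\leq h$;
\item[(c)] $n$ is odd, $m=n$ and $T$ is a slice.
\end{itemize}
In cases (a) and (c), the algebra $N_f$ completes $T$ on the right.
\end{proposition}

\begin{proof}
We use induction on $h$. For $h=1$ we have $T^\circ=0$ and we take $N_f=K$. Let $h\geq2$.

(a) By induction and Lemma \ref{lem:wait} with $m=n-1$, the module $(T/e)^\circ$ is $(n-1)$-admissible for some function of height $h-1$. (If $h=2$, this module is zero and Lemma \ref{lem:wait} is not needed.) Now apply Lemma \ref{lem:remove} with $m=n$.

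(b) Since $n-1$ is even, induction and Lemma \ref{lem:remove} give a function $f$. Applying Lemma \ref{lem:wait} with $m=n-1$ moves all merge points beyond $h$.

(c) This is the case treated in \cite[Proposition 3.25]{VAS2}. We have $T^\circ=T_1+\varepsilon$ for a slice $T_1$ of $KA_{h-1}$ and some $\varepsilon\in\{0,1\}$. Choose $f'$ for $T_1$ by induction. Write $n=2\mu+1$ and put $W=\mu h+1+\varepsilon$. Define $f$ by \eqref{eq:concat} and by $f(z)=z+h$ for $z<W$. The first merge point is $W-1$.

Let $X$ be a summand of $T^\circ$. By \eqref{eq:homog}, the modules $\om^{-j}X$ with $j\leq n-2$ have left ends at most $W-2$. The module $\om^{-(n-1)}X=X+\mu h$ has top at most $W+h-2$ and left end at least $W-1$. As $f(W-1)=W+h-1$, it is not injective. Hence $\tau_n^-X=(X-\varepsilon)+W$ is the translate of a summand of $T_1$. It is $n$-admissible, and therefore so is $X$.

The last claim follows from Proposition \ref{prop:criterion}.
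\end{proof}

\section{Part III: Changing the parity}

In this part $n=2\mu+1$ is odd. By Proposition \ref{prop:nak}(b), we can finish the orbits of $T$ provided that we enter a Nakayama algebra one cosyzygy later than the start of a $\tau_n^-$-step. We now construct an algebra which produces this delay.

\subsection{A repetitive algebra}

Let $h\geq2$ and let $G$ be the path algebra of the quiver
\[a_{h-1}\to\cdots\to a_1\to o\leftarrow b_1\leftarrow\cdots\leftarrow b_h\]
of type $A_{2h}$. Its indecomposable modules are determined by their supports. They are
\begin{itemize}
\item $a(x,y)$, with support $\{a_{x+1},\dots,a_y\}$, for $0\leq x<y\leq h-1$;
\item $b(x,y)$, with support $\{b_{x+1},\dots,b_y\}$, for $0\leq x<y\leq h$;
\item $v(x,y)$, with support $\{o,a_1,\dots,a_x,b_1,\dots,b_y\}$, for $0\leq x\leq h-1$ and $0\leq y\leq h$.
\end{itemize}

Let $\widehat G$ be the repetitive algebra of $G$; see \cite{HW} and \cite[Chapter II]{HAP}. Its vertices are the pairs $(z,j)$, where $z$ is a vertex of $G$ and $j\in\ZZ$ is the \emph{layer}. Each layer contains a copy of the quiver of $G$, and there are further arrows from $(o,j+1)$ to $(a_{h-1},j)$ and to $(b_h,j)$. The injective module at $(z,j)$ is the projective module at $(z,j+1)$, and it is supported in the layers $j$ and $j+1$. We place $G$-modules in layer $0$, and we let $\sigma$ raise layers by one.

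By Happel's theorem \cite[Theorem II.4.9]{HAP}, the stable category of $\widehat G$ is $D^b(\m G)$, with $\om^-=[1]$. Put $\ell=2h+1$. We label the indecomposable objects by the pairs $\lab uw$ of integers with $u<w<u+\ell$, in the usual way for type $A$. Thus
\begin{gather}
\tau^-\lab uw=\lab uw+1,\qquad \lab uw[1]=\lab w{u+\ell},\label{eq:poly}\\
\Hom\big(\lab uw,\lab{u'}{w'}\big)\neq0\iff u\leq u'<w\leq w'<u+\ell.\label{eq:hom}
\end{gather}
Here adding an integer means adding it to both entries. We call $w$ the \emph{right end} of $\lab uw$. Knitting the Auslander--Reiten quiver of $G$ from the projectives $v(x,0)$ and $v(0,y)$ shows that the labels can be chosen so that
\begin{equation}\label{eq:labels}
\begin{gathered}
a(x,y)=\lab xy,\qquad b(x,y)=\lab{y-h-1}{x+h},\\
v(x,y)=\lab{y-h-1}x.
\end{gathered}
\end{equation}
Since $\sigma$ is the Nakayama functor of $\widehat G$, it acts on objects as $\tau[2]$. So $\sigma$ adds $2h$ to a label, and $\tau_n^-$ adds $1+\mu\ell$.

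Fix $r\geq1$. Let $B$ be the full subcategory of $\widehat G$ on the layers $0,\dots,r$ and the vertices $(a_i,-1)$. This set of vertices is convex, so $\m B$ is an extension-closed subcategory of $\m\widehat G$. The algebra $\widehat G$ is locally representation-finite. Its Auslander--Reiten quiver is $\ZZ A_{2h}$ with the projective-injective modules inserted, and so has no oriented cycle. Hence $B$ is representation-directed.

\begin{lemma}\label{lem:window}
If $0\leq w\leq h-1+2hr$, then $\lab uw$ is a $B$-module.
\end{lemma}

\begin{proof}
Put $Z=\lab uw$. A nonzero map between $Z$ and a simple module is stably nonzero. By \eqref{eq:labels}, the first entries of the labels of the simples in layer $j$ are
\[2hj-h-1\ \text{ at } o,\qquad 2hj+i-h-1\ \text{ at } b_i,\qquad 2hj+i-1\ \text{ at } a_i.\]
If a simple $\lab{u'}{w'}$ lies in the top of $Z$, then $u'<w$ by \eqref{eq:hom}. For $j>r$ this would give $w>h-1+2hr$. So the top of $Z$, and hence $Z$, is supported in layers at most $r$.

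If $\lab{u'}{w'}$ lies in the socle of $Z$, then $w<u'+\ell$. For $(o,j)$ and $(b_i,j)$ with $j\leq-1$, and for $(a_i,j)$ with $j\leq-2$, this would give $w<0$. The remaining vertices form a set closed under predecessors. It contains the support of the socle of $Z$, and hence that of $Z$.
\end{proof}

The algebra $B$ has a left arm and a right arm of height $h$:
\[(o,0)\to(a_{h-1},-1)\to\cdots\to(a_1,-1),\qquad (b_h,r)\to\cdots\to(b_1,r).\]
Consider the interval $(x,y)$ on the left arm. For $y<h$ it is $\sigma^{-1}a(x,y)$. For $y=h$ it is the quotient of the projective $\widehat G$-module at $(o,0)$ by $\sigma^{-1}v(x,h)$. Hence
\begin{equation}\label{eq:arm}
(x,y)=\lab{x-2h}{y-2h}\ \text{ for } y<h,\qquad (x,h)=\lab{x-2h}{0}.
\end{equation}
The noninjective projective $B$-modules at vertices off the left arm are
\[P_y=v(0,y)=\lab{y-h-1}0,\qquad 1\leq y\leq h.\]
The injective $B$-modules in layers below $r$ are projective. Those at $(o,r),(a_1,r),\dots,(a_{h-1},r)$ are $\sigma^rv(h-1,h)$ and the $\sigma^ra(x,h-1)$. In this order they are
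\[J_y=\lab{y-2}{h-1}+2hr,\qquad 1\leq y\leq h.\]

\subsection{Main construction}

\begin{proposition}\label{prop:delay}
Let $h\geq2$ with $h\equiv1\pmod{\mu+1}$, and let $T$ be a tilting $KA_h$-module. There is a representation-directed algebra $A$ with a left arm of height $h$ such that $T$ and the projectives at all vertices off the arm are $n$-admissible.
\end{proposition}

\begin{proof}
Put $k=(h-1)/(\mu+1)$ and define $B$ with $r=\mu k$. Then
\begin{equation}\label{eq:align}
k(1+\mu\ell)=h-1+2hr,
\end{equation}
so that $\tau_n^{-k}P_y=J_y$ over $\widehat G$ for all $y$.

The module $T\oplus(0,h+1)$ is a tilting $KA_{h+1}$-module. By Proposition \ref{prop:nak}(b) there is a function $f$ of height $h+1$, without merge points $\leq h+1$, such that $T$ is $(n-1)$-admissible over $N_f$. Let $A=B\glue N_f$, glued along the right arm of $B$ and the left arm $\{1,\dots,h\}$ of $N_f$. It is representation-directed by Proposition \ref{prop:glue}.

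The projective $A$-modules at vertices off the left arm of $B$ are injective, except for the $P_y$. The nonprojective injective $A$-modules are the $J_y$ and the intervals $(c,f(c))$ with $c-1$ a merge point. The support of such an interval is disjoint from $B$ and not joined to it by an arrow. So for every $B$-module $Z$,
\begin{equation}\label{eq:test}
\Ext^1_A(DA,Z)=0\iff \Hom_{D^b(\m G)}(J_y,Z[1])=0\text{ for all $y$}.
\end{equation}

Let $X$ be one of the $P_y$, or a summand of $T$ placed on the left arm of $B$. We must show that $X$ is $n$-admissible. Over $\widehat G$, consider the sequence of modules
\[Z_{t,i}=(\tau_n^{-t}X)[i]\quad(0\leq t<k,\ 0\leq i\leq n-1),\qquad Z_{k,0}=\tau_n^{-k}X,\]
ordered lexicographically. Right ends increase along it. The right end of $X$ is at most $0$, and that of $X[1]$ is positive by \eqref{eq:poly} and \eqref{eq:arm}. By \eqref{eq:align}, the right end of $Z_{k,0}$ is at most $h-1+2hr$. So all terms are $B$-modules by Lemma \ref{lem:window}.

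We claim that the same sequence is obtained over $A$. Suppose that $Z$ and $Z[1]$ are $B$-modules. The injective envelope of $Z$ over $\widehat G$ is then a $B$-module. So its socle lies in layers below $r$, and it is injective over $A$. Hence $\om_A^-Z=Z[1]$. Next, the almost split sequence from $Z_{t,n-1}$ to $Z_{t+1,0}$ lies in $\m B$. It is almost split in $\m B$, and so in $\m A$. This proves the claim.

For $t<k$ and $0<i<n$, the right end of $Z_{t,i}$ is at most $t(1+\mu\ell)+\mu\ell$. This is smaller than the right end $k(1+\mu\ell)$ of $J_y$. So $\Hom(J_y,Z_{t,i})=0$ by \eqref{eq:hom}. Furthermore,
\[\Hom(J_y,Z_{k,0}[1])\cong\Hom(P_y,X[1])\cong\Ext^1_B(P_y,X)=0.\]
By \eqref{eq:test}, it remains to show that $\om_A^-Z_{k,0}$ is $(n-1)$-admissible.

If $X=P_y$, then $Z_{k,0}=J_y$ is injective and there is nothing to prove. If $X=(x,y)$ with $y<h$, then \eqref{eq:arm} and \eqref{eq:align} give
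\[Z_{k,0}=\lab{x-h-1}{y-h-1}+2hr,\qquad\text{so}\qquad Z_{k,0}[1]=\sigma^rb(x,y).\]
The latter is a $B$-module, so it equals $\om_A^-Z_{k,0}$. If $X=(x,h)$, then
\[Z_{k,0}=\lab{x-h-1}{h-1}+2hr=\sigma^rv(h-1,x).\]
Its injective envelope over $A$ is $J_1$, and the cokernel is $\sigma^rb(x,h)$.

In both cases $\om_A^-Z_{k,0}$ is the interval $(x,y)$ over $N_f$, which is a summand of $T$. It is $(n-1)$-admissible over $N_f$, and hence over $A$ by Lemma \ref{lem:admglue}(a).
\end{proof}

It remains to remove the congruence condition on $h$.

\begin{theorem}\label{thm:exist}
For every $n\geq2$, every tilting $KA_h$-module $T$ can be completed on the right and on the left.
\end{theorem}

\begin{proof}
By duality and Proposition \ref{prop:nak}, we only need a completion on the right for $n=2\mu+1$ and $h\geq2$. Choose $h'\geq h$ with $h'\equiv1\pmod{\mu+1}$. Then
\[T'=T\oplus(0,h+1)\oplus\cdots\oplus(0,h')\]
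is a tilting $KA_{h'}$-module. Let $A$ be the algebra given by Proposition \ref{prop:delay} for $T'$.

Put $W=\mu h+1$. Define $g(z)=z+h$ for $0\leq z<W$, and $g(z)=W+h'$ for $W\leq z<W+h'$. The last $h'$ vertices of $N_g$ form a right arm, and we set $\La=N_g\glue A$. The vertices $1,\dots,h$ form a maximal left arm of $\La$. For each summand $Y$ of $T'$, the module $Y+W$ is $n$-admissible over $\La$ by Lemma \ref{lem:admglue}(a). So are the projectives at the vertices of $A$ off its arm.

The projectives of $N_g$ at vertices $y\geq h$ are of two kinds. The intervals $(z,z+h)$ with $z<W$ are injective over $\La$. The others are $(0,y)+W$ with $h\leq y\leq h'$, and these are translates of summands of $T'$.

Finally let $X$ be a summand of $T^\circ$. By \eqref{eq:homog}, the modules $\om^{-j}X$ with $j\leq n-2$ have left ends below $W$. So they lie outside the foundation of the glued arm, and their left ends are not merge points of $g$. Proposition \ref{prop:glue} and Lemma \ref{lem:admglue}(b) give $\Ext^i_\La(D\La,X)=0$ for $0<i<n$. The module $\om^{-(n-1)}X=X+\mu h$ is not injective over $N_g$, so $\tau_n^-X=X+W$. Hence $X$ is $n$-admissible, and Proposition \ref{prop:criterion} applies.
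\end{proof}

\section{Part IV: From completions to $n$-cluster tilting subcategories}

\subsection{Gluing for arbitrary algebras}

We now drop the assumption that algebras are representation-directed.

\begin{definition}\label{def:rel}
Let $B$ be an algebra with a collection of pairwise disjoint left arms and right arms. A functorially finite subcategory $\cC\subseteq\m B$ is \emph{$n$-cluster tilting relative to these arms} if
\begin{itemize}
\item[(1)] $\Ext_B^i(\cC,\cC)=0$ for $0<i<n$,
\item[(2)] $\cC$ contains a tilting module of each arm,
\item[(3)] every indecomposable in $\cC^\perp$ lies in $\cC$ or in the foundation of one of the right arms,
\item[(4)] every indecomposable in ${}^\perp\cC$ lies in $\cC$ or in the foundation of one of the left arms.
\end{itemize}
\end{definition}

For the empty collection this is the usual notion. By (1) and (2), the intersection of $\cC$ with the foundation of each arm is the additive closure of a tilting module. We call this module the fracture of the arm.

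\begin{lemma}\label{lem:cross}
Let $\La=B\glue A$ with common foundation $\cF$, and let $T\in\cF$ be a tilting $KA_h$-module.
\begin{itemize}
\item[(a)] If $Y\in\m B$ is indecomposable and $Y\notin\cF$, then $\Ext^i_\La(Y,X)=0$ for all $X\in\m A$ and $i>0$.
\item[(b)] Let $X\in\m A$ be indecomposable with $X\notin\cF$ and $\Ext^i_A(X,T)=0$ for $0<i<n$. If $Y\in\m B$ and $\Ext^1_B(Y,T)=0$, then $\Ext^i_\La(X,Y)=0$ for $0<i<n$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A projective resolution of $Y$ over $B$ is one over $\La$. Hence $\Ext^i_\La(Y,X)=\Ext^i_B(Y,X')$, where $X'\in\cF$ is the part of $X$ supported on the arm. The injective $KA_h$-modules are injective over $B$, so $X'$ has injective dimension at most one. Since all paths leaving the arm pass through its vertex $1$, the module $\tau_B^-X'$ lies in $\cF$. Thus $\Hom_B(\tau_B^-X',Y)=0$ by Lemma \ref{lem:split}, and so $\Ext^1_B(Y,X')=0$.

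(b) Let $U$ be the sum of $T$ and the injective $B$-modules at the vertices off the arm. By (a) we have $\Ext^1_B(U,U)=0$. So $U$ is a cotilting module of injective dimension at most one. By the dual of \cite[Theorem VI.2.5]{ASS}, there is an exact sequence
\[0\to Y\to U'\to Y'\to0\]
with $U'\in\add U$ and $\Ext^1_B(Y',T)=0$. The summands of $U$ outside $\add T$ are injective over $\La$. So $\Ext^i_\La(X,U')=0$ for $0<i<n$, and $\Ext^i_\La(X,Y)$ is a quotient of $\Ext^{i-1}_\La(X,Y')$. Since $\Hom_\La(X,\m B)=0$, the claim follows by induction on $i$.
\end{proof}

\begin{proposition}\label{prop:general}
Let $\cC_B\subseteq\m B$ and $\cC_A\subseteq\m A$ be $n$-cluster tilting relative to some arms. Assume that one of the right arms of $B$ and one of the left arms of $A$ have the same fracture $T$, and let $\La=B\glue A$. Then $\cC=\add(\cC_B\cup\cC_A)$ is $n$-cluster tilting relative to the remaining arms, and $\cC\cap\m B=\cC_B$.
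\end{proposition}

\begin{proof}
Since $\m A$ and $\m B$ are module categories of factor algebras, they are functorially finite in $\m\La$. Hence so is $\cC$. We have $\cC_A\cap\cF=\add T=\cC_B\cap\cF$, which gives the last claim. Condition (2) is clear. Condition (1) holds inside $\m A$ and $\m B$ by assumption, and in the remaining cases by Lemma \ref{lem:cross}.

Let $Z\in\cC^\perp$ be indecomposable. If $Z\in\m A$, then (3) for $\cC_A$ applies. Otherwise $Z\in\m B$ and $Z\notin\cF$ by Lemma \ref{lem:split}. Then (3) for $\cC_B$ places $Z$ in $\cC_B$ or in the foundation of another right arm. This proves (3), and (4) is dual.
\end{proof}

\begin{proposition}\label{prop:caps}
Let $A$ complete $T$ on the right, with $n$-fractured subcategory $\cC_A$. Then $DA\in\cC_A$, and $\cC_A$ is $n$-cluster tilting relative to the arm carrying $T$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:exist} there is an algebra $B$, with subcategory $\cC_B$, which completes $T$ on the left. By Theorem \ref{thm:vaso}, the subcategory $\cC=\add(\cC_B\cup\cC_A)$ is $n$-cluster tilting in $\m(B\glue A)$. This gives (1) of Definition \ref{def:rel}, and (2) is clear. By the maximality of $T$ we have $\cC\cap\cF=\add T$, and so $\cC\cap\m A=\cC_A$. In particular $DA\in\cC_A$.

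Let $Z\in\m A$ be indecomposable. If $Z\in\cC_A^\perp$, then $Z\in\cC^\perp$ by Lemma \ref{lem:cross}(a). If $Z\in{}^\perp\cC_A$ and $Z\notin\cF$, then $Z\in{}^\perp\cC$ by Lemma \ref{lem:cross}(b). In both cases $Z\in\cC_A$.
\end{proof}

\subsection{The obstruction for $n$ odd}

\begin{proposition}\label{prop:obstruction}
If $n$ is odd and $T$ is not a slice, then no Nakayama algebra completes $T$ on the right.
\end{proposition}

\begin{proof}
Write $n=2\mu+1$ and suppose that there is such an algebra. Passing to the connected component containing the arm, we may assume that it is $N_f$ with $f(0)=h$. Let $\cC$ be its $n$-fractured subcategory. By Proposition \ref{prop:caps} we have $\Ext^i(DN_f,\cC)=0$ for $0<i<n$. Consider pairs $X=(x,y)$, $X'=(x',y')$ in $\cC$ such that
\begin{equation}\label{eq:pair}
y\leq x'\quad\text{and}\quad y'\leq f(x).
\end{equation}
Two summands of $T$ with disjoint supports form such a pair.

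In any such pair, $X$ is not injective because $y<y'\leq f(x)$. So $x$ is not a merge point, by \eqref{eq:merge}. Hence $f(x')>f(x)\geq y'$, and $X'$ is not injective either. By Lemma \ref{lem:tau} and \eqref{eq:nak}, the modules $\tau_n^-X$ and $\tau_n^-X'$ are obtained by applying $F(z)=f^\mu(z)+1$ to both ends.

Clearly $F(y)\leq F(x')$. The noninjective module $\om^{-(n-2)}X'$ has left end $z=f^{\mu-1}(y')$, and $z\leq f^\mu(x)$ by \eqref{eq:pair}. Since $\Ext^{n-1}(DN_f,X')=0$, the point $z$ is not a merge point. Therefore
\[F(y')=f(z)+1\leq f(z+1)\leq f\big(f^\mu(x)+1\big)=f(F(x)).\]
So $\tau_n^-X$ and $\tau_n^-X'$ again satisfy \eqref{eq:pair}. Iterating gives infinitely many intervals with increasing left ends, a contradiction.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $n\geq2$.
\begin{itemize}
\item[(a)] Every tilting $KA_h$-module $T$ can be completed on the left and on the right.
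\item[(b)] The completions can be chosen to be Nakayama algebras if and only if $n$ is even or $T$ is a slice.
\item[(c)] Let $B$ be any algebra and let $\cC\subseteq\m B$ be $n$-cluster tilting relative to a collection of arms. By gluing representation-directed algebras to these arms, one obtains an algebra $\La$ with an $n$-cluster tilting subcategory $\cC_\La$ such that $\cC_\La\cap\m B=\cC$.
\item[(d)] The same conclusion holds for every $n$-fractured subcategory $\cC$ over a representation-directed algebra $B$. In this case $\La$ is representation-directed.
\end{itemize}
\end{theorem}

\begin{proof}
Part (a) is Theorem \ref{thm:exist}. Part (b) follows from Propositions \ref{prop:nak} and \ref{prop:obstruction} and their duals.

For (c), choose a right completion of the fracture of each right arm, and a left completion of the fracture of each left arm. Glue them to $B$ one at a time. By Proposition \ref{prop:caps}, its dual and Proposition \ref{prop:general}, each step removes one arm from the collection and does not change the intersection with $\m B$. At the end no arms are left.

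For (d), glue completions in the same way at the noninjective right fractures and the nonprojective left fractures. A completion contributes no further fracture of these kinds. So Theorem \ref{thm:vaso} and Proposition \ref{prop:glue} yield a representation-directed algebra with an $n$-cluster tilting subcategory $\cC_\La$. It meets the foundation of each glued arm in the additive closure of the fracture, and hence $\cC_\La\cap\m B=\cC$.
\end{proof}

In particular, self-extensions are the only obstruction to placing a $KA_h$-module in an $n$-cluster tilting subcategory.

\begin{corollary}
Let $n\geq2$ and let $M$ be a $KA_h$-module. Then $\Ext^1(M,M)=0$ if and only if $M$ lies in an $n$-cluster tilting subcategory for a representation-directed algebra containing $KA_h$ as a full convex subalgebra.
\end{corollary}

\begin{proof}
The condition $\Ext^1(M,M)=0$ is necessary, since convex subalgebras preserve extensions. If it holds, then $M\in\add T$ for a tilting module $T$. By Theorems \ref{thm:vaso} and \ref{thm:exist}, the gluing of a left and a right completion of $T$ has the required property.
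\end{proof}

\section{Summary of notation}

\begin{center}
\begin{tabular}{|c|p{7.2cm}|l|}
\hline
Symbol & Description & Reference\\ \hline\hline
$N_f$, $(x,y)$ & The Nakayama algebra of $f$ and its intervals. & Section 1.1\\ \hline
$T^\circ$ & The tilting module $T$ without $(0,h)$. & Section 1.1\\ \hline
$T/e$ & The contraction of $T$ at a simple summand. & Lemma \ref{lem:contract}\\ \hline
$B\glue A$, $\cF$ & A gluing and the foundation of its arm. & Section 1.2\\ \hline
$\widehat G$, $\sigma$ & The repetitive algebra and its layer shift. & Section 3.1\\ \hline
$\lab uw$ & An indecomposable object of $D^b(\m G)$. & Section 3.1\\ \hline
\end{tabular}
\end{center}

\end{document}
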